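\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Db}{\mathcal{D}^{\mathrm b}}
\newcommand{\Wedge}{\bigwedge\nolimits}

\title{A remark on derived partners of irreducible symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Huybrechts and Nieper-Wi\ss kirchen, abelian varieties and
irreducible symplectic varieties form two classes that are closed under derived
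equivalence. We give a short proof. Unlike the earlier ones, it uses the
Hochschild--Kostant--Rosenberg isomorphism only as an isomorphism of vector
spaces, and it needs neither the Beauville--Bogomolov form nor Verbitsky's
results on the cohomology of hyper-K\"ahler manifolds. The main idea is to reduce
the theorem to the non-vanishing of certain products in Hochschild cohomology,
which can be checked on leading terms.
\end{abstract}

\maketitle

Throughout, a \emph{variety} is smooth, connected, and projective over $\CC$, and
equivalences between bounded derived categories of coherent sheaves are exact and
$\CC$-linear. A variety $X$ of dimension $2n>0$ is \emph{symplectic} if it carries
a holomorphic two-form $\sigma$ such that $\sigma^n$ has no zeros. It is
\emph{irreducible symplectic} if, moreover, $H^{2,0}(X)=\CC\sigma$ and $\pi_1(X)$
is trivial.

The following classical facts (see \cite{beauville}) are all that we shall need
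from the theory of Ricci-flat manifolds.

\begin{theorem}[Beauville, Bogomolov]\label{thm:decomp}
{\rm i)} A variety with trivial canonical bundle has a finite \'etale cover of the
form
\[
  B\times\prod_i Y_i\times\prod_j Z_j,
\]
where $B$ is an abelian variety (possibly a point), the $Y_i$ are irreducible
symplectic, and the $Z_j$ are simply-connected of positive dimension with
$H^{2,0}(Z_j)=0$.

{\rm ii)} On an irreducible symplectic variety of dimension $2n$, the forms
$1,\sigma,\ldots,\sigma^n$ are a basis of the space of all holomorphic forms.
\end{theorem}

Huybrechts and Nieper-Wi\ss kirchen asked how much of this decomposition is
determined by the derived category. The purpose of this note is to give a simpler
proof of their main result \cite[Thm.\ 0.4]{hnw}.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be varieties with $\Db(X)\cong\Db(Y)$. If $Y$ is an abelian
variety, then so is $X$. If $Y$ is irreducible symplectic, then so is $X$.
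\end{theorem}

The abelian case (Proposition \ref{prop:abelian}) is easy, and the work lies in
the symplectic case (Theorem \ref{thm:symplectic}). Its proof in \cite{hnw} starts
from the theorem of Kontsevich \cite{kontsevich} and Calaque--Van den Bergh
\cite{cvdb}, by which the Hochschild--Kostant--Rosenberg (HKR) isomorphism becomes
multiplicative after a twist by the square root of the Todd class. It also uses
the analogous statement for the module structure of Hochschild homology, and
Verbitsky's description of the algebra generated by $H^2(Y,\CC)$.

The simplest earlier proof that we know of, and the one closest to ours, is due to
Abuaf \cite{abuaf:signature}. He obtains $h^{2,0}(X)=1$ from a signature theorem
for the Mukai pairing. The multiplicative HKR-isomorphism and Verbitsky's
orthogonal action on the ring $H^*(Y,\CC)$ then allow him to compare the ranks of
multiplication by powers of isotropic classes. This gives $h^{k,0}(X)=h^{k,0}(Y)$
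for all $k$, a step which, as he points out, needs further justification in
\cite{hnw}. He concludes with Theorem \ref{thm:decomp} and the holomorphic
Lefschetz formula. The sequel \cite{abuaf:twoforms} covers all symplectic
varieties, using the compatibility of the twisted HKR-isomorphism with both the
ring and the module structure.

\medskip

Our observation is that the multiplicative HKR-isomorphism and the structure
theory of $H^*(Y,\CC)$ can both be dropped. For a symplectic variety $X$ of
dimension $2n$ with $h^{2,0}(X)=1$ we show (Proposition \ref{prop:criterion}):
\[
  H^{k,0}(X)\neq0\quad\Longleftrightarrow\quad
  u^n\cup\HH^k(X)\neq0\ \text{ for all }\ 0\neq u\in\HH^2(X).
\]
The right hand side concerns \emph{all} non-zero classes, so there is no need to
know which ones are isotropic or where an equivalence sends them. It only asserts
that certain products are \emph{non-zero}, so it can be verified in the associated
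graded ring of a filtration. There it follows from Poincar\'e duality and the
Leibniz rule.

The remaining steps are adapted from earlier work. Studying $n$-th powers in
$\HH^2$ goes back to \cite{hnw}, and letting them act on all of $\HH^*$ to detect
holomorphic forms is an idea of \cite{abuaf:signature}. Lemma \ref{lem:twoform} is
the one case of Abuaf's signature argument that we need, and the appendix is a
variant of known arguments. All of these steps are proved below. Apart from
Theorem \ref{thm:decomp}, Riemann--Roch, and classical Hodge theory, we rely only
on the standard results stated in Section \ref{sec:HH}.

\section{Hochschild cohomology}\label{sec:HH}

Nothing in this section is new. The general references are
\cite{huybrechts:fm,orlov,swan}.

\subsection{Hochschild cohomology and polyvector fields}
Let $X$ be a variety and let $\iota\colon X\to X\times X$ be the diagonal. We
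consider the two graded algebras with components
\[
  \HH^k(X):=\Ext^k_{X\times X}(\iota_*\cO_X,\iota_*\cO_X)
  \quad\text{and}\quad
  \HT^k(X):=\bigoplus_{p+q=k}H^p(X,\Wedge^q\cT_X).
\]
Their products are the Yoneda product $\cup$ and the exterior product $\wedge$,
respectively. The additive HKR-theorem (see \cite[Sect.\ 2]{swan}) says that the
underlying graded vector spaces are isomorphic:
\begin{equation}\label{eq:hkr}
  \dim\HH^k(X)=\dim\HT^k(X)\quad\text{for all }k.
\end{equation}

As usual, Hodge theory identifies the algebra $H^*(X,\CC)=\bigoplus H^{p,q}(X)$
with $\bigoplus H^q(X,\Omega_X^p)$. If $X$ is symplectic, then $\sigma$ defines an
isomorphism $\cT_X\cong\Omega_X$, and hence an isomorphism of graded algebras
\begin{equation}\label{eq:symp}
  \HT^*(X)\cong H^*(X,\CC).
\end{equation}

\subsection{Leading terms}\label{sec:leading}
The next lemma says that the local-to-global spectral sequence for $\HH^*(X)$
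degenerates and is multiplicative. Since it is our only means of comparing $\cup$
with $\wedge$, we include the proof.

\begin{lemma}\label{lem:filtration}
There are filtrations $\HH^k(X)=F^0\supset F^1\supset\cdots\supset F^{k+1}=0$ with
\[
  F^p\HH^k(X)/F^{p+1}\HH^k(X)\cong H^p(X,\Wedge^{k-p}\cT_X)
\]
such that $F^p\cup F^{p'}\subset F^{p+p'}$ and such that the products induced on
these quotients agree with $\wedge$ up to sign.
\end{lemma}

\begin{proof}
Put $\cA:=R\mathcal Hom(\iota_*\cO_X,\iota_*\cO_X)$. Then $\HH^k(X)=\bH^k(\cA)$,
and $\cup$ is induced by the composition $\cA\otimes^L\cA\to\cA$. The local Koszul
resolution of the diagonal shows that
$\mathcal H^*(\cA)\cong\iota_*\Wedge^*\cT_X$ as sheaves of algebras. Thus
truncation yields sequences
\[
  \bH^k(\tau_{\leq q-1}\cA)\longrightarrow\bH^k(\tau_{\leq q}\cA)
  \longrightarrow H^{k-q}(X,\Wedge^q\cT_X)
\]
which are exact in the middle. The dimension of the middle term is therefore at
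most the sum of the other two dimensions. Summing over $q$ and comparing with
\eqref{eq:hkr}, we find that equality holds for each $q$, so that all these
sequences are short exact. Set $F^p\HH^k(X):=\bH^k(\tau_{\leq k-p}\cA)$.

The complex $\tau_{\leq q}\cA\otimes^L\tau_{\leq q'}\cA$ has no cohomology in
degrees above $q+q'$. Hence its map to $\cA$ factors uniquely through
$\tau_{\leq q+q'}\cA$, which gives $F^p\cup F^{p'}\subset F^{p+p'}$. For the same
reason, the resulting map to $\mathcal H^{q+q'}(\cA)[-q-q']$ is determined by its
effect on cohomology sheaves in degree $q+q'$, where it is the exterior product.
This gives the last assertion.
\end{proof}

For $0\neq u\in\HH^k(X)$ let $p$ be maximal with $u\in F^p$. The image of $u$ in
$H^p(X,\Wedge^{k-p}\cT_X)$ is non-zero and will be called the \emph{leading term}
of $u$. The lemma has three immediate consequences.
\begin{enumerate}
\item[(a)] A product of classes in $\HH^*(X)$ is non-zero whenever the product of
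their leading terms is non-zero in $\HT^*(X)$.
\item[(b)] One has $F^k\HH^k(X)=H^k(X,\cO_X)$. The powers of a class in
$H^2(X,\cO_X)$ taken in $\HH^*(X)$ agree up to sign with those taken in
$H^*(X,\cO_X)$.
\item[(c)] For $d=\dim X$ one has $F^{d+1}=0$, and so
$F^d\HH^{d+k}(X)=H^d(X,\Wedge^k\cT_X)$.
\end{enumerate}

\subsection{Cohomology under derived equivalence}\label{sec:derived}
Let $\Phi\colon\Db(Y)\stackrel\sim\to\Db(X)$ be an equivalence, where $Y$ is a
variety of dimension $d$ with trivial canonical bundle and $X$ is any variety.
Then the following holds.
\begin{enumerate}
\item[(D1)] One has $\dim X=d$ and $\omega_X\cong\cO_X$
(see \cite[Prop.\ 4.1]{huybrechts:fm}).
\item[(D2)] The graded $\CC$-algebras $\HH^*(Y)$ and $\HH^*(X)$ are isomorphic
(see \cite{orlov} or \cite[Sect.\ 6.1]{huybrechts:fm}).
\item[(D3)] There is an isomorphism of vector spaces
$\Phi^H\colon H^*(Y,\QQ)\stackrel\sim\to H^*(X,\QQ)$ whose complexification maps
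$\bigoplus_{p-q=i}H^{p,q}(Y)$ onto $\bigoplus_{p-q=i}H^{p,q}(X)$ for all $i$. On
even cohomology it preserves the Mukai pairing
\[
  \langle\alpha,\beta\rangle:=\sum_j(-1)^j\int\alpha_{2j}\wedge\beta_{2d-2j},
\]
where subscripts denote degrees (see \cite{caldararu} and
\cite[Prop.\ 5.33, 5.39, 5.44]{huybrechts:fm}).
\end{enumerate}
We also note that for a variety of dimension $d$ with trivial canonical bundle,
Hodge symmetry and Serre duality give
\begin{equation}\label{eq:boundary}
  h^{d,k}=h^{0,k}=h^{k,0}=h^{d-k,0}.
\end{equation}

\section{Using one-forms}

The abelian case is treated essentially as in \cite[Prop.\ 3.1]{hnw}.

\begin{proposition}\label{prop:abelian}
A variety $X$ that is derived equivalent to an abelian variety $A$ is an abelian
variety.
\end{proposition}

\begin{proof}
By (D1), $X$ has trivial canonical bundle and dimension $d:=\dim A$. By
\eqref{eq:boundary}, the space
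$\bigoplus_{p-q=d-1}H^{p,q}=H^{d-1,0}\oplus H^{d,1}$ has dimension $2h^{1,0}$ on
both varieties. Hence (D3) yields $h^{1,0}(X)=d$.

Let $\widehat X\to X$ be a cover as in Theorem \ref{thm:decomp}. Holomorphic
one-forms pull back injectively to $\widehat X$, where they all come from the
factor $B$. Thus $\dim B=d$, so $\widehat X=B$, and a basis of $H^0(X,\Omega_X)$
pulls back to a basis of $H^0(B,\Omega_B)$. It is therefore linearly independent
at every point, which means that $X\to\Alb(X)$ is \'etale. A connected finite
\'etale cover of an abelian variety is an abelian variety.
\end{proof}

\section{Using $\HH^2$}

Let $X$ be derived equivalent to an irreducible symplectic variety $Y$. The plan
is as follows. The Mukai pairing provides a non-zero holomorphic two-form on $X$.
The criterion from the introduction, with $k=0$, shows that this form is
symplectic and unique up to scaling. The same criterion, with $k$ odd, shows that
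$X$ has no holomorphic forms of odd degree, and this forces $X$ to be
simply-connected.

We first prove the required non-vanishing in ordinary cohomology. No assumption is
made on the fundamental group, so that the result can be applied to both $Y$
and~$X$.

\begin{lemma}\label{lem:powers}
Let $X$ be a symplectic variety of dimension $2n$ with $H^{2,0}(X)=\CC\sigma$, and
suppose that $H^{k,0}(X)\neq0$. Then $\alpha^n\wedge H^k(X,\CC)\neq0$ for all
$0\neq\alpha\in H^2(X,\CC)$.
\end{lemma}

\begin{proof}
Assume first that the $(2,0)$-part of $\alpha$ is $c\sigma$ with $c\neq0$, and
choose $0\neq\beta\in H^{0,k}(X)$. The $(2n,k)$-part of $\alpha^n\wedge\beta$ is
$c^n\sigma^n\wedge\beta$. It is non-zero, because
$\sigma^n\colon\cO_X\to\Omega_X^{2n}$ is an isomorphism. By complex conjugation,
the assertion also holds when the $(0,2)$-part of $\alpha$ is non-zero.

There remains the case $\alpha\in H^{1,1}(X)$. It is enough to find an
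automorphism of the graded algebra $H^*(X,\CC)$ that sends $\alpha$ to a class
with non-zero $(0,2)$-part.

By linear algebra, $\sigma^{n-1}\colon\Omega_X\to\Omega_X^{2n-1}$ is an
isomorphism. Hence so are the maps
$\sigma^{n-1}\colon H^{1,q}(X)\to H^{2n-1,q}(X)$ and their conjugates
$\bar\sigma^{n-1}\colon H^{q,1}(X)\to H^{q,2n-1}(X)$ for all $q$. Thus
$\alpha\wedge\sigma^{n-1}\wedge\bar\sigma^{n-1}$ is a non-zero element of
$H^{2n-1,2n-1}(X)$. By Poincar\'e duality it pairs non-trivially with some
$\eta\in H^{1,1}(X)$. In particular,
\begin{equation}\label{eq:eta}
  \alpha\wedge\sigma^{n-1}\wedge\eta\neq0.
\end{equation}

Since $\sigma$ identifies $\cT_X$ with $\Omega_X$, there is a class
$\xi\in H^1(X,\cT_X)$ whose contraction with $\sigma$ is $\eta$. Let
\[
  D\colon H^{p,q}(X)\longrightarrow H^{p-1,q+1}(X)
\]
be the contraction with $\xi$. On Dolbeault forms it is given locally by
$\sum\xi^i_j\,d\bar z_j\wedge(\partial_{z_i}\mathbin{\lrcorner}\,\cdot\,)$. So $D$
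is a nilpotent derivation of degree zero of $H^*(X,\CC)$, and $\exp(D)$ is an
automorphism of this graded algebra. For reasons of type one has $D^2\alpha=0$ and
$\alpha\wedge\sigma^n=0$. The latter implies
\[
  0=D(\alpha\wedge\sigma^n)
   =D\alpha\wedge\sigma^n+n\,\alpha\wedge\sigma^{n-1}\wedge\eta,
\]
and so $D\alpha\neq0$ by \eqref{eq:eta}. As $D\alpha$ is the $(0,2)$-part of
$\exp(D)(\alpha)=\alpha+D\alpha$, we are done.
\end{proof}

\begin{remark}
For $k=0$ and $X$ irreducible symplectic, the lemma is a familiar consequence of
Fujiki's relation \cite{fujiki}. The operator $D$ belongs to the complexified Lie
algebra of Looijenga--Lunts and Verbitsky (see \cite[Sect.\ 2]{taelman}), but no
knowledge of that Lie algebra enters the proof.
\end{remark}

\begin{proposition}\label{prop:criterion}
Let $X$ be a symplectic variety of dimension $2n$ with $H^{2,0}(X)=\CC\sigma$, and
let $k\geq0$. Then $H^{k,0}(X)\neq0$ if and only if
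\[
  u^n\cup\HH^k(X)\neq0\quad\text{for all }\ 0\neq u\in\HH^2(X).
\]
\end{proposition}

\begin{proof}
We use (a)--(c) of Section \ref{sec:leading}. Suppose $H^{k,0}(X)\neq0$, and let
$v\in\HT^2(X)$ be the leading term of a class $0\neq u\in\HH^2(X)$. By
\eqref{eq:symp} and Lemma \ref{lem:powers}, there is a $w\in\HT^k(X)$ with
$v^n\wedge w\neq0$. By linearity we may take $w$ in a single summand
$H^p(X,\Wedge^{k-p}\cT_X)$. Then $w$ is the leading term of some $u'\in\HH^k(X)$,
and $u^n\cup u'\neq0$ by (a).

Now suppose $H^{k,0}(X)=0$, and let $u:=\bar\sigma\in H^2(X,\cO_X)=F^2\HH^2(X)$.
By (c) and Serre duality,
\[
  u^n\cup\HH^k(X)\subset F^{2n}\HH^{2n+k}(X)=H^{2n}(X,\Wedge^k\cT_X)
  \cong H^0(X,\Omega_X^k)^\vee=0.\qedhere
\]
\end{proof}

The following lemma is a special case of \cite[Cor.\ 3.2]{abuaf:signature}. The
idea of the proof is taken from there, but no signature has to be computed.

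\begin{lemma}\label{lem:twoform}
Let $\Phi\colon\Db(Y)\stackrel\sim\to\Db(X)$ be an equivalence, where $Y$ is
symplectic. Then $H^{2,0}(X)\neq0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a symplectic form on $Y$ and let $2n=\dim Y$. By (D1) and (D3),
\[
  0\neq\gamma:=\Phi^H(\sigma^{n-1})\in
  H^{2n-2,0}(X)\oplus H^{2n-1,1}(X)\oplus H^{2n,2}(X).
\]
Assume that $H^{2,0}(X)=0$. Then the two outer summands vanish by
\eqref{eq:boundary}. So $\gamma$ is of type $(2n-1,1)$. It is primitive, since its
product with a K\"ahler class lies in $H^{2n,2}(X)=0$. The Hodge--Riemann
relations give $\int_X\gamma\wedge\bar\gamma\neq0$. But $\Phi^H$ is defined over
$\QQ$ and preserves the Mukai pairing, so
\[
  (-1)^n\int_X\gamma\wedge\bar\gamma=\langle\gamma,\bar\gamma\rangle
  =\langle\sigma^{n-1},\bar\sigma^{n-1}\rangle=0,
\]
because $\sigma^{n-1}\wedge\bar\sigma^{n-1}$ has degree $4n-4<4n$. This is a
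contradiction.
\end{proof}

\begin{theorem}\label{thm:symplectic}
A variety $X$ that is derived equivalent to an irreducible symplectic variety $Y$
is irreducible symplectic.
\end{theorem}

\begin{proof}
By (D1), $X$ has trivial canonical bundle and dimension $2n:=\dim Y$. Proposition
\ref{prop:criterion} for $Y$ and $k=0$ says that every non-zero class in
$\HH^2(Y)$ has non-zero $n$-th power. By (D2) the same is true in $\HH^2(X)$, and
by (b) in $H^2(X,\cO_X)$. Conjugating, we obtain
\[
  \tau^n\neq0\quad\text{for all }\ 0\neq\tau\in H^{2,0}(X).
\]
Now $\tau\mapsto\tau^n\in H^0(X,\omega_X)\cong\CC$ is a homogeneous polynomial of
degree $n>0$ on $H^{2,0}(X)$. As it vanishes only at the origin, we have
$h^{2,0}(X)\leq1$. Together with Lemma \ref{lem:twoform} this shows
$H^{2,0}(X)=\CC\tau$ with $\tau\neq0$. The non-zero section $\tau^n$ of the
trivial bundle $\omega_X$ has no zeros, so $\tau$ is symplectic.

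Proposition \ref{prop:criterion} therefore applies to $X$ as well as to $Y$. Its
condition depends only on $n$ and on the graded algebra $\HH^*$. So by (D2),
$H^{k,0}(X)$ vanishes if and only if $H^{k,0}(Y)$ does. By Theorem
\ref{thm:decomp} ii) this is the case for all odd $k$. Hence
\[
  \chi(X,\cO_X)=\sum_k(-1)^kh^{k,0}(X)>0,
\]
and $X$ is simply-connected by Proposition \ref{prop:pi1} below.
\end{proof}

Proposition \ref{prop:abelian} and Theorem \ref{thm:symplectic} together prove
Theorem \ref{thm:main}.

\appendix

\section{The fundamental group of a symplectic variety}

Like \cite[Prop.\ A.1]{hnw}, \cite[Sect.\ 3.3]{krug}, and the last step of
\cite{abuaf:signature}, the following proposition is deduced from the
decomposition theorem. As in the first two, we let $\pi_1(X)$ permute the
symplectic forms of the factors. A count of orbits then finishes the proof. A
different criterion for simple connectedness, which we do not use, is given in
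\cite{schwald}.

\begin{proposition}\label{prop:pi1}
A symplectic variety $X$ with $\chi(X,\cO_X)\neq0$ is simply-connected.
\end{proposition}

\begin{proof}
Choose a cover
$\pi\colon\widehat X=B\times\prod_{i=1}^rY_i\times\prod_jZ_j\to X$ as in Theorem
\ref{thm:decomp}. By Riemann--Roch,
\begin{equation}\label{eq:chi}
  \chi(\widehat X,\cO_{\widehat X})=\deg(\pi)\cdot\chi(X,\cO_X)\neq0.
\end{equation}
The holomorphic Euler characteristic is multiplicative in products and vanishes
for abelian varieties of positive dimension, so $B$ is a point. Thus $\widehat X$
is the universal cover, and $X=\widehat X/G$ with $G=\pi_1(X)$ of order
$\deg(\pi)$.

Let $\sigma$ be a symplectic form on $X$. No factor of $\widehat X$ has a non-zero
holomorphic one-form, so the K\"unneth formula gives
$H^{2,0}(\widehat X)=\bigoplus_iH^{2,0}(Y_i)$. Write
$\pi^*\sigma=\sigma_1+\cdots+\sigma_r$ accordingly. Since this form is
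non-degenerate, there are no factors $Z_j$ and every $\sigma_i$ is non-zero. By
Theorem \ref{thm:decomp} ii), the set of monomials
\[
  M:=\{\sigma_1^{a_1}\wedge\cdots\wedge\sigma_r^{a_r}\mid 0\leq2a_i\leq\dim Y_i\}
\]
is a basis of the space of holomorphic forms on $\widehat X$.

A form $\sum\lambda_i\sigma_i$ is degenerate exactly when some $\lambda_i$
vanishes. Hence $G$ permutes the coordinate hyperplanes of $H^{2,0}(\widehat X)$,
and with them the lines $\CC\sigma_i$. As $G$ fixes $\sigma_1+\cdots+\sigma_r$, it
permutes the $\sigma_i$ themselves, and so it acts on the set $M$.

The holomorphic forms on $X$ are the $G$-invariant ones on $\widehat X$, so the
sums over the orbits in $M$ are a basis for them. All these forms have even
degree, and \eqref{eq:chi} becomes
\[
  |M|=|G|\cdot|M/G|.
\]
Therefore every orbit has $|G|$ elements. But the constant monomial $1$ is an
orbit by itself, so $G$ is trivial.
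\end{proof}

\begin{thebibliography}{99}

\bibitem{abuaf:signature}
R.~Abuaf, \emph{Hirzebruch signature theorem on Hochschild homology, with
applications to derived invariance of Hodge numbers}, Preprint (2026),
{\tt arXiv:2609.08917}.

\bibitem{abuaf:twoforms}
R.~Abuaf, \emph{Derived invariance of holomorphic two-forms and homological
motives of stably holomorphically symplectic varieties}, Preprint (2026),
{\tt arXiv:2611.11708}.

\bibitem{beauville}
A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern
est nulle}, J. Diff. Geom. \textbf{18} (1983), 755--782.

\bibitem{cvdb}
D.~Calaque and M.~Van den Bergh, \emph{Hochschild cohomology and Atiyah classes},
Adv. Math. \textbf{224} (2010), 1839--1889.

\bibitem{caldararu}
A.~C\u{a}ld\u{a}raru, \emph{The Mukai pairing, II: The
Hochschild--Kostant--Rosenberg isomorphism}, Adv. Math. \textbf{194} (2005),
34--66.

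\bibitem{fujiki}
A.~Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler symplectic
manifold}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10}
(1987), 105--165.

\bibitem{huybrechts:fm}
D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford
Mathematical Monographs, 2006.

\bibitem{hnw}
D.~Huybrechts and M.~Nieper-Wi\ss kirchen, \emph{Remarks on derived equivalences
of Ricci-flat manifolds}, Math. Z. \textbf{267} (2011), 939--963,
{\tt arXiv:0801.4747}.

\bibitem{kontsevich}
M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math.
Phys. \textbf{66} (2003), 157--216.

\bibitem{krug}
A.~Krug, \emph{Varieties with $\mathbb P$-units}, {\tt arXiv:1604.03537}.

\bibitem{orlov}
D.~Orlov, \emph{Derived categories of coherent sheaves and equivalences between
them}, Russ. Math. Surv. \textbf{58} (2003), 511--591.

\bibitem{schwald}
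M.~Schwald, \emph{On the definition of irreducible holomorphic symplectic
manifolds and their singular analogs}, {\tt arXiv:2003.06004}.

\bibitem{swan}
R.~Swan, \emph{Hochschild cohomology of quasiprojective schemes}, J. Pure Appl.
Algebra \textbf{110} (1996), 57--80.

\bibitem{taelman}
L.~Taelman, \emph{Derived equivalences of hyperk\"ahler varieties},
{\tt arXiv:1906.08081}.

\end{thebibliography}

\end{document}
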